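# Photon-fusion partial waves from the chiral Lagrangian to all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the analytic structure of the reactions $\gamma\gamma\to\pi^0\pi^0$, $\pi^+\pi^-$, $K^0\bar K^0$, $K^+K^-$, $\pi^0\eta$ and $\eta\eta$. Dispersive descriptions of these reactions postulate that the partial waves have only a left-hand and a right-hand cut. For the two-pion and two-kaon final states we derive this property at every loop order of the chiral Lagrangian, with vector mesons and anomalous couplings allowed. The proof covers nonplanar graphs, all energies, and the two-pion cut below the kaon threshold, where the classical parametric argument fails. It also shows where the left-hand cut beyond the Born term can begin. In the non-anomalous sector we obtain cut-plane analyticity for $\pi\pi\to K\bar K$ and $\gamma\gamma\to\pi^0\eta$ as well. For $\gamma\gamma\to\eta\eta$ we exhibit a scalar graph with an anomalous threshold.

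## 1 Introduction

Photon fusion into two pseudoscalar mesons is a main source of information on the light scalar resonances. Chiral perturbation theory ($\chi$PT) describes it near threshold, while at higher energies the final-state interaction has to be summed. Danilkin, Lutz, Leupold and Terschlüsen [1] obtained a common description of six final states from a chiral Lagrangian with vector mesons. Their amplitudes rest on a partial-wave dispersion relation and on a conformal expansion of its left-hand part. Both need analyticity in the cut energy plane. The authors postulate it and remark that it is unproved for photon fusion. Later analyses have improved the input and the description of the data [2–7], but they start from the same postulate.

Less is known than these analyses use. Axiomatic methods give bounded domains for $\pi\pi$ partial waves [8]. Early all-order arguments for the Mandelstam representation [9] did not survive the discovery of acnodes [10]. Recent all-order results establish the off-shell primitive domain [11] and crossing for planar graphs [12].

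The closest earlier work is Nakanishi's proof of partial-wave dispersion relations for equal masses [13], which builds on the majorization of graphs [14]. That method also reaches $\gamma\gamma\to\pi\pi$, and we follow it for $\pi^0\eta$. It requires the parametric denominator to have no zero for real Feynman parameters. For $\gamma\gamma\to K\bar K$ such zeros occur at complex energies next to the cut $4m_\pi^2<s<4m_K^2$, already for a box graph. This cut contains the $f_0(980)$ and enters every coupled-channel analysis. We know of no all-order proof for a reaction with such a pseudo-physical cut.

The purpose of this paper is to give one, and so to remove the postulate of [1] order by order in the loop expansion. We combine time-ordered perturbation theory with a complex rescaling of momenta, a device familiar from quantum mechanics [15]. The new ingredients are the identity (12) and a routing of the kaon momentum that depends on the time ordering.

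Section 2 specifies the graphs, and section 3 defines the partial waves and states the main result. The proof is given in section 4. Section 5 draws the consequences and treats the remaining channels. We summarize in section 6.

## 2 Chiral interaction and its Feynman graphs

We consider any local, Lorentz-invariant Lagrangian for $\pi$, $K$, $\eta$ and, optionally, vector mesons. It conserves $P$, $C$ and strangeness, and its strong part conserves isospin. This includes $\chi$PT to any order, with its anomalous terms, and the Lagrangian underlying [1]. Photons couple gauge invariantly and occur only as two external legs.

We work in $d=4-2\epsilon$ dimensions, renormalize the Goldstone-boson masses on shell, and treat counterterms as vertices. All propagator masses $m_j$ are real. With $m=m_\pi$, every other field is heavier than $2m$, and every strange field other than the kaon is heavier than $m_K+m$.

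Let $M=m$ or $M=m_K$ be the mass of the final mesons. The photons enter at vertices 1 and 2, and the mesons leave at vertices 3 and 4. Some of these vertices may coincide. For a set $S$ of vertices, the cut $\partial S$ consists of the lines that leave $S$. After dropping graphs that vanish by a selection rule, each connected graph has four properties.

- **G1.** Every line has mass at least $m$.
- **G2.** There is a path $P$ from 3 to 4 whose lines have mass at least $M$. For pions any path will do. For kaons one follows the flow of strangeness.
- **G3.** No single line separates one meson from the other three external legs, since the meson legs are amputated.
- **G4.** A single line that separates the photons from the mesons has mass at least $2m$, since parity forbids a pion there.

Tensor reduction [16] expresses a graph with $L$ loops through the scalar integrals

$$
I=\int\prod_j d\alpha_j\,\alpha_j^{\nu_j-1}\;\mathcal U^{-d/2}e^{-V},\qquad
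V=\sum_j\alpha_j\Big(m_j^2+\frac{ws}{4}\Big)-\frac{\mathcal F}{\mathcal U}. \tag{1}
$$

Here the $\nu_j$ are positive integers, $d$ may be shifted by even integers, and the coefficients are polynomial in the momenta. The Symanzik polynomials satisfy

$$
\mathcal F/\mathcal U=\sum_i\zeta_i\,p_i^2+\zeta_s s+\zeta_t t+\zeta_u u,\qquad \zeta\ge0. \tag{2}
$$

The parameter $w$ is auxiliary. For $s>0$ and large $w$ the integral converges at infinity. The Feynman amplitude is its continuation to $w=-i0$.

We will use a standard bound. Attach real sources $c_i$ with zero sum to the external vertices. Suppose that the total mass of every cut is at least the modulus of the source it encloses. Then there is a flow with $|f_j|\le m_j$ [17]. Since $\mathcal F/\mathcal U$ for these sources is the minimum of $\sum\alpha_jf_j^2$ over all flows,

$$
\sum_i\zeta_ic_i^2+\zeta_s(c_1+c_2)^2+\zeta_t(c_1+c_3)^2+\zeta_u(c_1+c_4)^2\le\sum_j\alpha_jm_j^2. \tag{3}
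$$

If all cut conditions are strict, the right-hand side may be multiplied by a constant smaller than one.

Ultraviolet divergences are removed by the dimension shifts of [18]. For a set $H$ of lines with $L_H$ loops, put

$$
h_H=\sum_{j\in H}\nu_j-\frac{L_Hd}{2},\qquad \Theta=\sum_{j\in H}\alpha_j\frac{\partial}{\partial\alpha_j}-L_H .
$$

Partial integration shows that $h_HI$ equals (1) with the extra factor

$$
\frac d2\,\frac{\Theta\,\mathcal U}{\mathcal U}+\sum_{j\in H}\alpha_j\Big(m_j^2+\frac{ws}4\Big)-\frac{\mathcal U\,\Theta\mathcal F-\mathcal F\,\Theta\,\mathcal U}{\mathcal U^2}. \tag{4}
$$

Each monomial of $\mathcal U$ or $\mathcal F$ has degree at least $L_{H'}$ in the variables of any set $H'$. The operator $\Theta$ deletes the monomials of degree $L_H$ in $H$. Every term of (4) therefore raises $h_H$ by at least one and lowers no $h_{H'}$.

If $L_H>0$ we can divide by $h_H$, which depends on $\epsilon$. If $L_H=0$ we have $h_H\ge1$ already. Finally, inserting $\mathcal U/\mathcal U$ raises $d$ by two and lowers no $h_H$.

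Each graph thus becomes a finite sum of integrals (1) with $d>L+3$ and all $h_H\ge1$ at $\epsilon=0$. The coefficients are rational in $\epsilon$ and polynomial in $w$ and the momenta. These integrals are ultraviolet convergent for small $|\epsilon|$ by power counting [19], and it suffices to study them.

## 3 Partial-wave amplitudes

With $z=\cos\theta$ in the center-of-mass frame,

$$
t,u=M^2-\frac s2\,(1\mp\beta z),\qquad \beta^2=1-\frac{4M^2}{s}. \tag{5}
$$

Let $\Delta$ be the difference of the meson momenta. Up to terms containing a photon momentum, the amplitude is $Ag^{\mu\nu}+B\Delta^\mu\Delta^\nu$. The helicity amplitudes $\phi_{+\pm}$ are therefore combinations of $A$ and $s\beta^2(1-z^2)B$ with constant coefficients. They are even in $z$. In the normalization of [1] the partial waves, with $J$ even, are

$$
T^J_{++}=\Big(\frac4\beta\Big)^{J}\int_{-1}^1\frac{dz}2\,d^J_{00}\,\phi_{++},\qquad
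T^J_{+-}=\Big(\frac4\beta\Big)^{J}\int_{-1}^1\frac{dz}2\,d^J_{20}\,\phi_{+-}. \tag{6}
$$

**Main result.** *Consider $\gamma\gamma\to\pi^+\pi^-$, $\pi^0\pi^0$, $K^+K^-$ or $K^0\bar K^0$ at any fixed order of the loop expansion. The helicity amplitudes at fixed $z\in[-1,1]$, and all partial waves, are boundary values of functions analytic in*

$$
\mathcal D=\mathbb C\setminus\big((-\infty,0]\cup[4m^2,\infty)\big). \tag{7}
$$

*These functions are bounded by a power of $1/\varrho$, where $\varrho=m^2|\mathrm{Im}\,s|/(m^4+|s|^2)$. After the Born term is subtracted they are also analytic on $\Lambda_0^2<s\le0$, where*

$$
\Lambda_0^2=-\frac{m^2(2M+m)^2}{(M+m)^2}. \tag{8}
$$

Boundary values are meant as distributions in $s$. The estimates below are uniform in $z$, so the statement for the partial waves follows from the one at fixed angle.

## 4 Analyticity in the cut plane

**Time-ordered form.** Take $s>0$, rescale all momenta by $2/\sqrt s$, and put $\sigma=4/s$. This changes $I$ by a power of $s$. Each external particle now has energy one, and the squared propagator masses are $\sigma m_j^2+w$. The photons have momenta $\pm\hat z$ and the mesons have momenta $\pm\beta\hat n$, where $\hat n\cdot\hat z=z$. The photon momenta stay real when $s$ is made complex.

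Write $\mathcal U=\det W$, where $W$ is the matrix of the quadratic form in the loop momenta. For $\mathrm{Re}\,d>L+3$ the multivariate gamma integral [20] gives

$$
\mathcal U^{-(d-4)/2}=\frac1{\Gamma_L(\frac{d-4}2)}\int_{Y>0}dY\,(\det Y)^{(d-L-5)/2}\,e^{-\mathrm{tr}\,WY}. \tag{9}
$$

Here $\mathrm{tr}\,WY=\sum\alpha_j\mu_j^2$ with $\mu_j^2\ge0$ linear in $Y$. The extra dimensions thus only add $\mu_j^2$ to the squared masses of a four-dimensional graph.

In Euclidean time $\tau$, a power of a propagator is $e^{-\omega|\tau|}$ times a polynomial in $|\tau|$ and $1/\omega$ with positive coefficients. We integrate over the vertex times, one ordering at a time. The result is a finite sum, with positive coefficients, of terms

$$
\int dY\,(\det Y)^{(d-L-5)/2}\int d^{3L}l\;\prod_j\omega_j^{-a_j}\prod_SD_S^{-b_S}, \tag{10}
$$

where $a_j$ and $b_S$ are positive integers and

$$
D_S=\sum_{j\in\partial S}\omega_j-n_S,\qquad
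\omega_j^2=(\vec q_j+f_j\beta\hat n)^2+\mu_j^2+\sigma m_j^2+w. \tag{11}
$$

The set $S$ runs over the proper initial segments of the ordering. The integer $n_S\le2$ is the number of photons minus the number of mesons attached to $S$. The real vector $\vec q_j$ is the loop momentum $\vec l_j$ of the line plus the photon momentum, routed along a fixed path. The numbers $f_j$ form a unit flow between 3 and 4.

For real Euclidean external momenta this representation is an identity, and each term is independent of $f$. For large $w$, both (1) and (10) are analytic in the external momenta in a ball of radius proportional to $\sqrt w$. Hence for large $w$ the identity holds in our kinematics too, and **we may choose $f$ separately for each ordering**.

At zero external momenta, unit masses and real $d$, all terms (10) are positive, so each one converges. Let $\bar\omega_j^2=\vec l_j^{\,2}+\mu_j^2+1$. It is then enough to bound $|\omega_j|$ from below by a multiple of $\bar\omega_j$, and $|D_S|$ by a multiple of $\sum_{\partial S}\bar\omega_j$. We do this in two situations:

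- $s\in\mathcal D$ and $w\ge0$;
- $\mathrm{Im}\,s>0$, $\mathrm{Re}\,w\ge0$ and $\mathrm{Im}\,w\le0$.

**The energies.** On $\mathcal D$ the velocity $\beta$ is not real. We choose $\mathrm{Im}\,\beta>0$ and put $\psi=\arg\beta$. Define a real-linear map $\langle\cdot\rangle:\mathbb C\to\mathbb R$ by $\langle1\rangle=1$ and $\langle\beta\rangle=0$. It satisfies

$$
\langle\beta^2\rangle=-|\beta|^2,\qquad |Z|\ge|\langle Z\rangle|\sin\psi .
$$

In both situations $\langle w\rangle\ge0$, because $\mathrm{Re}\,\beta>0$ when $\mathrm{Im}\,s>0$.

Put $r_j=m_j/M$ and $r=m/M$, so that $\sigma m_j^2=r_j^2(1-\beta^2)$. Write $\omega_j=g_j+\beta y_j$ with $g_j$ and $y_j$ real. Then $\langle\omega_j^2\rangle=g_j^2-|\beta|^2y_j^2$, and applying $\langle\cdot\rangle$ to (11) gives

$$
g_j^2=\vec q_j^{\,2}+\mu_j^2+\langle w\rangle+r_j^2+|\beta|^2\big(y_j^2+r_j^2-f_j^2\big). \tag{12}
$$

Suppose that $|f_j|\le r_j$. Then $|g_j|>|\beta y_j|$. The root with $g_j>0$ therefore has $\mathrm{Re}\,\omega_j>0$, so it is the principal root and is analytic in $s$ and $w$. Moreover,

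$$
g_j\ge r_j,\qquad g_j\ge\frac{r\,\bar\omega_j}{\sqrt3},\qquad g_j\sin\psi\le|\omega_j|\le2g_j. \tag{13}
$$

**Routing.** Fix an ordering. Call an initial segment $S$ *critical* if $n_S=2$ and $\partial S$ consists of exactly two lines, both on $P$. If no segment is critical, let $f$ be the unit flow $f^P$ along $P$.

Otherwise let $S_*$ be the largest critical segment. Vertices 3 and 4 are connected in the complement of $S_*$. If they were not, each of their two components would hang on a single line, contrary to G3. Let $P'$ be a path joining them in that complement, and take

$$
f=(1-r)f^P+rf^{P'}. \tag{14}
$$

On $P$ we have $|f_j|\le1\le r_j$, and elsewhere $|f_j|\le r\le r_j$. Hence (13) holds for all lines. The path $P'$ crosses no critical cut, so the lines of such a cut have $|f_j|=1-r$.

**The denominators.** Put $G_S=\sum_{\partial S}g_j$, so that $\langle D_S\rangle=G_S-n_S$. There are two cases.

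*(i) Either $n_S\le0$, or $\partial S$ contains a line of $P$.* For $n_S\le0$ we have $\langle D_S\rangle\ge G_S\ge r$.

Now let $n_S\ge1$. The path $P$ crosses the cut an odd number of times if $S$ contains exactly one meson, and an even number of times otherwise. The cut therefore contains at least $n_S$ lines of $P$, each with $g_j\ge1$. Any further line adds at least $r$ to $G_S$.

If there is no further line, $n_S=1$ is excluded by G3, so $S$ is critical. Its two lines then have $g_j^2\ge1+r|\beta|^2$ by (12). In every case

$$
\langle D_S\rangle\ge\kappa\equiv\min\Big\{r,\;2\sqrt{1+r|\beta|^2}-2\Big\},\qquad
|D_S|\ge\frac{\kappa\sin\psi}{2+\kappa}\,G_S. \tag{15}
$$

*(ii) $n_S\ge1$ and $\partial S$ contains no line of $P$.* Both mesons are then on the same side of the cut, and $n_S\ge1$ puts them outside $S$, together with all of $P$. If $S_*$ exists, $P$ enters it. Initial segments are nested, so $S\subset S_*$, and $P'$ also lies outside $S$. Hence $f_j=0$ on every line of the cut.

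If $G_S\ge4$, then $|D_S|\ge\frac12G_S\sin\psi$. If $G_S<4$, then $|\omega_j|\le8$ on the cut. The numbers $\mathrm{Im}\,\omega_j^2=m_j^2\,\mathrm{Im}\,\sigma+\mathrm{Im}\,w$ all have the same sign, so

$$
|D_S|\ge|\mathrm{Im}\,D_S|\ge\frac{m^2|\mathrm{Im}\,\sigma|}{16}\ge\frac{m^2|\mathrm{Im}\,\sigma|}{64}\,G_S. \tag{16}
$$

Near the interval $0<s<4m^2$, with $w\ge0$, we use $\mathrm{Re}\,\omega_j\ge m_j\,\mathrm{Re}\sqrt\sigma$ instead. By G1 and G4 the cut has total mass at least $n_Sm$. Hence $\mathrm{Re}\,D_S\ge n_S(m\,\mathrm{Re}\sqrt\sigma-1)>0$.

These bounds are locally uniform on $\mathcal D$ and independent of $w$. Each term (10) is therefore analytic in $s$, $w$ and $\epsilon$. Since

$$
|\beta|^2\ge M^2|\mathrm{Im}\,\sigma|,\qquad \sin\psi\ge\frac{2M^2|\mathrm{Im}\,s|}{|s|\,|s-4M^2|},
$$

each term is also bounded by a power of $1/\varrho$. Cauchy's formula in $\epsilon$ carries both properties over to the Laurent coefficients of the graph.

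**The physical boundary value.** For physical $s$ and $w=-i\delta$ with $\delta>0$, all spatial momenta in (10) are real and no denominator vanishes. The expression is then the continuation of (1) from large $w$, which is the Feynman integral at finite $\delta$.

It is also the limit of our function from $\mathrm{Im}\,s>0$, by dominated convergence. Indeed, $\mathrm{Re}\,D_S$ is large if a line of the cut has large momentum, and otherwise all $\mathrm{Im}\,\omega_j$ on the cut stay negative and away from zero.

Our power bound is uniform for $0\le\delta\le1$. The limits $\delta\to0$ and $\mathrm{Im}\,s\to0$ therefore commute in the sense of distributions. This proves the first part of the main result.

**The left-hand cut.** Suppose first that no single line separates 3 from 4. Every cut between them then has mass at least $M+m$. Apply (3) with sources $\pm(M+m)$ at 3 and 4, and again with sources $\pm m$ at 1 and 3. At $w=0$ this gives

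$$
\mathrm{Re}\,V\ge\sum_j\alpha_jm_j^2\left[1-\frac{\max(M^2,\mathrm{Re}\,t,\mathrm{Re}\,u)}{(M+m)^2}-\frac{\max(\mathrm{Re}\,s,0)}{m^2}\right]. \tag{17}
$$

For $s\le0$ the largest value of $t$ or $u$ occurs at $z=\pm1$, where $s=-(t-M^2)^2/t$. It is below $(M+m)^2$ exactly when $s>\Lambda_0^2$.

The integral (1) thus converges in a complex neighborhood of $\Lambda_0^2<s\le0$, and its even part in $z$ is analytic in $s$ there. For small $s>0$ it coincides with the function constructed above, since both are continuations along $w\ge0$.

In each remaining graph a single line carries the momentum transfer $t$ or $u$, by G3. The graph is a chain of such lines and of subgraphs that depend on this one variable. The bound (17) applies to each subgraph.

Below $(M+m)^2$ the only singularities therefore come from propagators of the meson itself. With on-shell renormalization they sum to a simple pole at $M^2$, whose residue is fixed by the electric charge. Subtracting the Born term removes this pole, which completes the proof.

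## 5 Results for the coupled channels

**Two pions and two kaons.** The power bound implies that the discontinuity $2i\,\Delta T^J$ on the right-hand cut is a tempered distribution. For $0<\mu^2<4m^2$ and large enough $N$, we obtain

$$
T^J(s)=U^J(s)+\frac{(s-\mu^2)^N}{\pi}\int_{4m^2}^\infty\frac{ds'}{(s'-\mu^2)^N}\,\frac{\Delta T^J(s')}{s'-s}. \tag{18}
$$

The potential $U^J$ is analytic off $s\le0$, and $U^J-T^J_{\rm Born}$ is analytic off $s\le\Lambda_0^2$. This is the structure postulated in [1], with multi-meson states retained in $\Delta T^J$ and with $N$ depending on the order.

Equation (8) gives $-9m^2/4$ for pions and $-m^2(2m_K+m)^2/(m_K+m)^2$ for kaons. In [1] these values were read off from two-particle exchange. We now know that no graph of any order produces a closer singularity.

In [1] the Born cut between $\Lambda_0^2$ and 0 is removed from $U^J$. The remainder is expanded in a variable that maps one lobe of a lemniscate onto the unit disc. This lobe meets the real axis in $\Lambda_0^2<s<\Lambda_s^2$, so the remainder is analytic throughout it. The expansion therefore converges geometrically at every point of the lobe, for any $\Lambda_s$ and at every loop order.

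**The transition $\pi\pi\to K\bar K$.** Here and for $\pi^0\eta$ we restrict the Lagrangian to non-anomalous $\chi$PT, where every vertex has an even number of meson legs. We show that this amplitude, at fixed $z$, is also analytic and power bounded in $\mathcal D$.

Vertices 1 and 2 now carry pions of velocity $\beta_\pi=\sqrt{1-\sigma m^2}$, with $\mathrm{Im}\,\beta_\pi>0$. Property G3 holds for all four legs. After the lines of $P$ are deleted, only vertices 1 and 2 can have odd degree. They are therefore joined by a path $P_\pi$ that shares no line with $P$.

The ordering may have segments with $n_S=2$ whose cut consists of two lines off $P$. In that case we choose $P_\pi$ inside the smallest such segment. This is possible by G3, and $P$ lies outside that segment. We route the pion momentum along $P_\pi$.

Write $\beta_\pi=c+x\beta$ with $c$ and $x$ real. With $Z_K=\sqrt{\sigma-m_K^{-2}}$ and $Z_\pi=\sqrt{\sigma-m^{-2}}$ we have $x=r\,\mathrm{Re}\,Z_\pi/\mathrm{Re}\,Z_K>0$, and so

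$$
r-x\ge\frac{r\,(m^{-2}-m_K^{-2})}{|Z_K+Z_\pi|^2}>0. \tag{19}
$$

We absorb $c$ in $\vec q_j$. In (14) we replace $r$ by a weight between $(r-x)/2$ and $r-x$, held constant near a given $s$. The integral does not depend on this weight.

The vector that multiplies $\beta$ then has length at most $r_j$ on every line. Hence (12) holds with $f_j^2$ replaced by its squared length. Case (i) goes through with $(r-x)/2$ in place of $r$ in $\kappa$.

In case (ii) the cut carries no kaon momentum, and we use (12) with $(\beta_\pi,m)$ in place of $(\beta,M)$. Every line now has $g_j\ge1$, and the cut has at least two lines. Thus $\langle D_S\rangle\ge1$, unless $n_S=2$ and there are exactly two lines. By the choice of $P_\pi$ those two lines carry no flow, so $g_j^2\ge1+|\beta_\pi|^2$.

All constants are again bounded below by powers of $\varrho$, and the rest of the argument is unchanged.

**The reaction $\gamma\gamma\to\pi^0\eta$.** We show that the fixed-angle amplitude is analytic and power bounded in the plane cut along $s\le s_-$ and $s\ge s_+$, where $s_\pm=(m_\eta\pm m)^2$. We use $m_\eta<5m$ and $m_\eta+m\le2m_K$. The selection rules bound the total mass of each cut as follows.

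| Enclosed legs | Number of lines | Excluded | Mass at least |
|---|---|---|---|
| $\gamma$ | even | – | $2m$ |
| $\pi^0$ | odd | one line (amputation) | $3m$ |
| $\eta$ | odd | one line (amputation); pions only ($G$-parity) | $m_\eta+2m$ |
| $\pi^0\eta$ | even | pions only ($G$-parity) | $m_\eta+m$ |
| $\gamma\pi^0$ or $\gamma\eta$ | odd | one line ($C$-parity) | $3m$ |

Let $V_0(s)$ be $V$ at $w=0$ and $t=u$. It is linear in $s$. At $s_-$ we have $t=u=mm_\eta$. Take the sources

$$
c_1=c_2=-\tfrac12(m_\eta-m),\qquad c_3=-m,\qquad c_4=m_\eta .
$$

They satisfy all cut conditions strictly, and $(c_1+c_3)^2=(c_1+c_4)^2\ge mm_\eta$. Hence (3) gives $V_0(s_-)\ge C\sum\alpha_j$ with $C>0$.

At $s_+$ we have $t=u<0$. Merge the two photon vertices and put sources $m$ and $m_\eta$ at the mesons. The cut conditions hold on the merged graph. The resulting flow is a flow on the original graph with $c_1+c_2=-(m+m_\eta)$, so (3) gives $V_0(s_+)\ge0$.

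Parametrize the cut plane by

$$
s=m^2+m_\eta^2+2mm_\eta\cos(a+ib),\qquad R=2imm_\eta\sin(a+ib),\qquad 0<a<\pi .
$$

Then $t-u=zR$ and $\mathrm{Im}\,R>0$. Define $\langle\cdot\rangle$ with $R$ in place of $\beta$. This removes the term in $z$, and

$$
\langle s\rangle=m^2+m_\eta^2+2mm_\eta\frac{\cos a}{\cosh b},\qquad
\langle V\rangle=V_0(\langle s\rangle)\ge\frac C2\Big(1-\frac{\cos a}{\cosh b}\Big)\sum_j\alpha_j . \tag{20}
$$

After all $\alpha_j$ are rotated by the phase $\pi/2-\arg R$, the exponent has real part $\langle V\rangle\sin\arg R$. The integral (1) therefore converges and is analytic and power bounded.

Just above the right-hand cut $\mathrm{Re}\,R>0$, so a shift $-i\delta$ of the squared masses only increases $\langle V\rangle$. The boundary value is thus again the Feynman amplitude.

**The reaction $\gamma\gamma\to\eta\eta$.** Here G2 fails, and so can the conclusion. Attach both photons to one vertex, join it to the two $\eta$ vertices by pion lines, and exchange three pions between the $\eta$ vertices. The anomalous coupling $\eta\to4\pi$ [21] allows this topology.

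The scalar integral is a superposition of triangles with exchanged mass $\mu>3m$ and positive weight. Let $x$ and $y$ be the Feynman parameters of the two pion lines, and put $v=x+y$. The denominator is

$$
vm^2+(1-v)(\mu^2-vm_\eta^2)-xy\,s. \tag{21}
$$

For $\mu^2\ge m_\eta^2-m^2$ and $0\le s<4m^2$ it is at least $v^2(m^2-s/4)$. These masses, like the counterterms, give only the normal threshold.

Since $10m^2<m_\eta^2<16m^2$, a range of lighter masses remains, for which (21) is positive at $s=0$. Their contribution has positive Taylor coefficients in $s$. Its radius of convergence is the smallest $s$ at which (21) vanishes. That zero lies at $\mu=3m$, $x=y$ and $v=18m^2/(8m^2+m_\eta^2)<1$, and it gives

$$
s_a=\frac{(m_\eta^2-4m^2)(16m^2-m_\eta^2)}{9m^2}\approx0.75\,m^2 \tag{22}
$$

for $m=139.6$ MeV. By Pringsheim's theorem $s_a$ is a singular point.

This is an anomalous threshold of the usual kind [22]. It lies in the domain where [1] takes the $\eta\eta$ potential to be analytic, so the main result has no graph-by-graph extension to this channel. We have not determined the strength of the singularity for the physical derivative couplings, nor whether it survives in their sum. Methods for including such cuts exist [23].

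## 6 Summary and outlook

We have derived the cut-plane analyticity on which the description of photon fusion in [1] and its successors rests. For $\pi^+\pi^-$, $\pi^0\pi^0$, $K^+K^-$ and $K^0\bar K^0$ it holds at all energies and to all loop orders, including vector mesons and anomalous couplings. The dispersion representation (18) and the convergence of the conformal expansion follow without the Mandelstam hypothesis. In non-anomalous $\chi$PT, cut-plane analyticity also holds for $\pi\pi\to K\bar K$ and $\gamma\gamma\to\pi^0\eta$. For $\eta\eta$ an individual scalar graph violates it.

These statements hold order by order. They are not an axiomatic proof, and they involve no new fit to data. We have located the pseudo-physical cut but have not evaluated its discontinuity. The anomalous contributions to $\pi^0\eta$ and to $\pi\pi\to K\bar K$ remain open, as does elastic $K\bar K$ scattering with its overlapping cuts.

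The proof of analyticity in $\mathcal D$ uses only G1–G4. It therefore applies to photon fusion into the lightest carrier of any conserved charge, for instance $D\bar D$ in the isospin limit.

## References

1. I.V. Danilkin, M.F.M. Lutz, S. Leupold, C. Terschlüsen, arXiv:1211.1503.
2. R. García-Martín, B. Moussallam, arXiv:1006.5373.
3. M. Hoferichter, D.R. Phillips, C. Schat, arXiv:1106.4147.
4. L.-Y. Dai, M.R. Pennington, arXiv:1404.7524.
5. I. Danilkin, O. Deineka, M. Vanderhaeghen, arXiv:1709.08595; arXiv:2012.11636.
6. J. Lu, B. Moussallam, arXiv:2002.04441.
7. D. Stamen et al., arXiv:2409.05955.
8. A. Martin, Nuovo Cim. A 42, 930 (1966); A 44, 1219 (1966).
9. P.V. Landshoff, J.C. Polkinghorne, J.C. Taylor, Nuovo Cim. 19, 939 (1961).
10. R.J. Eden, P.V. Landshoff, J.C. Polkinghorne, J.C. Taylor, J. Math. Phys. 2, 656 (1961).
11. C. de Lacroix, H. Erbin, A. Sen, arXiv:1810.07197.
12. S. Mizera, arXiv:2104.12776.
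13. N. Nakanishi, Phys. Rev. 126, 1225 (1962); *Graph Theory and Feynman Integrals* (Gordon and Breach, 1971).
14. K. Symanzik, Prog. Theor. Phys. 20, 690 (1958).
15. E. Balslev, J.M. Combes, Commun. Math. Phys. 22, 280 (1971).
16. O.V. Tarasov, Phys. Rev. D 54, 6479 (1996).
17. D. Gale, Pacific J. Math. 7, 1073 (1957).
18. E. Panzer, arXiv:1401.4361; A. von Manteuffel, E. Panzer, R.M. Schabinger, arXiv:1411.7392.
19. S. Weinberg, Phys. Rev. 118, 838 (1960).
20. R.J. Muirhead, *Aspects of Multivariate Statistical Theory* (Wiley, 1982), Sect. 2.1.
21. F.-K. Guo, B. Kubis, A. Wirzba, Phys. Rev. D 85, 014014 (2012).
22. R. Karplus, C.M. Sommerfield, E.H. Wichmann, Phys. Rev. 111, 1187 (1958).
23. M.F.M. Lutz, C.L. Korpa, arXiv:1808.08695.
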